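\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\jac}[2]{\Big(\frac{#1}{#2}\Big)}
\numberwithin{equation}{section}

\begin{document}

\title[Jacobi symbols on modular hyperbolas]{Jacobi symbols on modular hyperbolas and the multiplication table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be the sum of the Jacobi symbols $(\frac xy)$ over the solutions of $xy\equiv a \pmod m$ with $1\le x\le X$ and $1\le y\le Y$. Shparlinski asked for a nontrivial bound for $S$. We save a factor $(\log m)^{\delta+o(1)}$ over the trivial bound, where $\delta=0.086\ldots$ is the multiplication table constant. This holds for every modulus $m$, every $a$ prime to $m$, and all $X,Y\le m$ with $XY\ge m^{3/2+\eps}$. The terms may be weighted by bounded multiplicative functions of $x$ and $y$, by any bounded function of $xy$, and by a Kloosterman fraction. In that generality the exponent $\delta$ is best possible. As a consequence, the symbol $(\frac xy)$ and the inverse of $x$ modulo $y$ are jointly equidistributed on the hyperbola.
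\end{abstract}

\maketitle

\section{Introduction}

Let $a$ and $m$ be coprime positive integers and let $1\le X,Y\le m$. By Weil's bound for Kloosterman sums, the piece
\[
\HH=\{(x,y)\in\Z^2 : 1\le x\le X,\ 1\le y\le Y,\ xy\equiv a \!\!\pmod m\}
\]
of the modular hyperbola has $N+O(m^{1/2+o(1)})$ points, where
\[
N=\frac{\varphi(m)}{m^2}\,XY .
\]
This is an asymptotic formula in the range
\begin{equation}\label{1.1}
XY\ge m^{3/2+\eps},
\end{equation}
which we assume throughout, with $\eps>0$ fixed. In his survey \cite{Sh1}, Shparlinski asks for nontrivial bounds for the sum of $\mu(xy)$ over a modular hyperbola and for the sum of Jacobi symbols
\[
S=\sum_{(x,y)\in\HH}\jac xy ,
\]
where the symbol is taken to be $0$ for even $y$. The basic case is the sum of $(\frac{x}{\bar x})$ over the units $0<x<m$, with $0<\bar x<m$ the inverse of $x$.

The difficulty is that the modulus $y$ of the symbol changes from point to point, and each $y$ occurs with at most one $x$. Bilinear forms in the Jacobi symbol have been estimated over rectangles \cite{HB} and over regions under a real hyperbola \cite{Wi}, but $\HH$ is too sparse for these results. For $X=Y=m$, detecting the congruence with characters and applying \cite{HB} gives $S\ll m^{3/2+o(1)}$, while trivially $|S|\le m$. We know of no earlier proof that $S=o(N)$.

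Here we answer the question about $S$. Put
\[
\delta=1-\frac{1+\log\log 2}{\log 2}=0.08607\ldots .
\]

\begin{thm}\label{T1.1}
Uniformly in $a$, $X$ and $Y$,
\[
S\ll_\eps \frac{N\log\log m}{(\log m)^{\delta}}\qquad\qquad(m\to\infty).
\]
\end{thm}

The cancellation is found among points with the same product $xy$. Moving a divisor from one coordinate to the other preserves the congruence, and a typical point has many such companions in $\HH$. By quadratic reciprocity, the move changes the symbol by a real character of small modulus, and Weil's bound shows that these characters are equidistributed.

The argument proves more. Let $\HH^*$ be the set of $(x,y)\in\HH$ with $y$ odd and $\gcd(x,y)=1$. For coprime $x,y$ with $y\ge1$ odd, define $x^*$ by $xx^*\equiv1\pmod y$ and $0\le x^*<y$. Given $\nu\in\{0,1\}$ and $h\in\Z$, set
\[
K(x,y)=\jac xy^{\nu}e\Big(\frac{hx^*}{y}\Big),\qquad e(t)=\mathrm{e}^{2\pi \mathrm{i}t}.
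\]

\begin{thm}\label{T1.2}
Let $(\nu,h)\ne(0,0)$ and $|h|\le m$, and let $f,g$ be multiplicative functions with $|f|,|g|\le1$. Then, uniformly in $a,X,Y,h,f,g$,
\begin{equation}\label{1.2}
T:=\sum_{n}\bigg|\sum_{\substack{(x,y)\in\HH^*\\ xy=n}}f(x)g(y)K(x,y)\bigg|
\ll_\eps \frac{N\log\log m}{(\log m)^{\delta}}\qquad(m\to\infty).
\end{equation}
\end{thm}

Theorem \ref{T1.1} follows on taking $\nu=1$, $h=0$ and $f=g=1$. The constant $\delta$ is the one from Erd\H{o}s's multiplication table problem \cite{Er,Te,Fo}. It has already appeared in the geometry of modular hyperbolas \cite{FKSY}. In \eqref{1.2} it cannot be replaced by a larger number.

\begin{prop}\label{P1.3}
The number $M$ of distinct products $xy$ with $(x,y)\in\HH^*$ satisfies
\[
M=N(\log m)^{-\delta+o(1)}\qquad\qquad(m\to\infty).
\]
Moreover, for each $(\nu,h)$ there is a completely multiplicative $f$ with $|f|=1$ for which $T\ge M$ when $g=1$.
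\end{prop}

In the final section we deduce the following equidistribution statement.

\begin{prop}\label{P1.4}
For large $m$ we have $\#\HH^*\ge N/5$. For either sign and every interval $\mathcal I\subseteq[0,1]$,
\[
\#\Big\{(x,y)\in\HH^*:\jac xy=\pm1,\ \frac{x^*}{y}\in\mathcal I\Big\}
=\frac{|\mathcal I|}{2}\,\#\HH^*+O_\eps\bigg(\frac{N(\log\log m)^2}{(\log m)^{\delta}}\bigg).
\]
\end{prop}

Two older ideas enter the proofs. Separating the small prime factors of an integer from the large ones, and then taking a mean square over the residue classes of the large part, goes back to Hooley's work on roots of polynomial congruences \cite{Ho}. The abundance of nearby divisors is the phenomenon studied by Maier and Tenenbaum \cite{MT}; see also \cite{HT}.

The method has clear limits. It says nothing about the sum of $\mu(xy)$, whose terms depend only on the product. Proposition \ref{P1.3} concerns $T$, and we do not claim that Theorem \ref{T1.1} gives the true size of $S$. Boxes away from the origin are covered only when their sides are shorter than their distances from the axes by at most a small power of $\log m$ (Remark \ref{R4.2}).

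\section{Sifted points on a modular hyperbola}

From now on $m$ is large, implied constants may depend on $\eps$, and
\[
\rho=\frac{\varphi(m)}{m^2},\qquad \eta=\frac{\eps}{20},\qquad D=m^{\eta}.
\]
By \eqref{1.1} we have $N\ge m^{1/2+20\eta-o(1)}$. A \emph{rectangle} is a product of two subintervals of $(0,m]$.

We use Weil's bound in the following standard form \cite[\S3.1]{Sh1}. If $\gcd(b,m)=1$ and each of $\mathcal U,\mathcal V$ consists of at most $m$ consecutive integers, then
\begin{equation}\label{2.1}
\#\{(u,v)\in\mathcal U\times\mathcal V: uv\equiv b\!\!\pmod m\}
=\rho\,\#\mathcal U\,\#\mathcal V+O(m^{1/2+o(1)}).
\end{equation}

\begin{lem}\label{L2.1}
Let $\RR$ be a rectangle and let $\gcd(br,m)=1$. For any integers $u_0,v_0$, the number of $(u,v)\in\RR$ with $uv\equiv b\pmod m$ and $(u,v)\equiv(u_0,v_0)\pmod r$ is
\[
\frac{\rho\area(\RR)}{r^2}+O(m^{1/2+o(1)}).
\]
\end{lem}

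\begin{proof}
Write $u=u_0+ru_1$ and $v=v_0+rv_1$, and let $r\bar r\equiv1\pmod m$. The congruence becomes
\[
(u_1+\bar ru_0)(v_1+\bar rv_0)\equiv b\bar r^2\pmod m .
\]
Each factor runs over at most $m$ consecutive integers. Their number is the corresponding side length of $\RR$ divided by $r$, up to $O(1)$. Now apply \eqref{2.1}; the rounding changes the main term by $O(1)$.
\end{proof}

Let $2\le P\le D$, and let $\PP$ be a set of primes $p<P$ with $p\nmid m$. Put
\[
s=\frac{\log D}{\log P},\qquad V=\prod_{p\in\PP}\Big(1-\frac1p\Big).
\]
A positive integer is a \emph{$\PP$-number} if all its prime factors lie in $\PP$, and it is \emph{$\PP$-free} if none does. For a function $\Phi$ on the reduced classes modulo $r$, we write $\langle\Phi\rangle$ for its mean value.

\begin{lem}\label{L2.2}
Let $\RR$ be a rectangle and $\gcd(b,m)=1$. Let $r$ be a $\PP$-number, and let $\Phi$ be a function on the reduced classes modulo $r$ with $|\Phi|\le1$. Then
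\[
\sum_{\substack{(u,v)\in\RR,\ uv\ \PP\text{-free}\\ uv\equiv b\ (\mathrm{mod}\ m)}}\Phi(uv)
=\rho V^2\area(\RR)\big(\langle\Phi\rangle+O(\mathrm e^{-s})\big)+O(r^2D^3m^{1/2+o(1)}).
\]
\end{lem}

\begin{proof}
Fix reduced classes $u_0,v_0$ modulo $r$. Consider the points of $\RR$ in these classes with $uv\equiv b\pmod m$. We sift the products $uv$ by the set $\PP'$ of primes in $\PP$ that do not divide $r$.

Let $\gamma$ be multiplicative with $\gamma(p)=1-(1-1/p)^2$. If $\ell$ is a squarefree $\PP'$-number, the condition $\ell\mid uv$ selects $\ell^2\gamma(\ell)$ pairs of classes modulo $\ell$. By Lemma \ref{L2.1} with modulus $r\ell$, it holds for $\gamma(\ell)Z+R_\ell$ of our points, where
\[
Z=\frac{\rho\area(\RR)}{r^2},\qquad R_\ell\ll\ell^2m^{1/2+o(1)} .
\]
The fundamental lemma of the sieve \cite[Lemma 6.3]{IK}, in dimension $2$ and with level $D=P^s$, states that the number of points with $uv$ free of primes from $\PP'$ is
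\[
Z\prod_{p\in\PP'}(1-\gamma(p))\,\big(1+O(\mathrm e^{-s})\big)+O\Big(\sum_{\ell\le D}|R_\ell|\Big).
\]
This equals
\[
\frac{\rho V^2\area(\RR)}{\varphi(r)^2}\big(1+O(\mathrm e^{-s})\big)+O(D^3m^{1/2+o(1)}).
\]
Multiply by $\Phi(u_0v_0)$ and sum over $u_0$ and $v_0$.
\end{proof}

We also need to know that large common factors are rare. Primitive points of $\HH$ were counted in \cite{Sh2}; the following simple bound is enough here.

\begin{lem}\label{L2.3}
For $E\ge1$, the number of $(x,y)\in\HH$ with $\gcd(x,y)\ge E$ is $O(N/E+Nm^{-\eta/2})$.
\end{lem}

\begin{proof}
Let $\ell=\gcd(x,y)$, which is prime to $m$, and put $Z=(XY)^{1/3}$. By \eqref{1.1} we have $Z\le Nm^{-2\eps/3+o(1)}$.

Each $\ell\le D$ accounts for at most $N/\ell^2+O(m^{1/2+o(1)})$ points, by Lemma \ref{L2.1}. So the range $E\le\ell\le D$ contributes $O(N/E+Dm^{1/2+o(1)})$.

For $D<\ell\le Z$, the integer $xy/\ell^2$ is at most $XY/\ell^2$ and lies in a fixed class modulo $m$. By the divisor bound, this range contributes at most
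\[
m^{o(1)}\sum_{D<\ell\le Z}\Big(\frac{XY}{m\ell^2}+1\Big)\le m^{o(1)}\Big(\frac ND+Z\Big).
\]

For $\ell>Z$, the pair $(x/\ell,y/\ell)$ has product less than $Z$, so there are at most $Zm^{o(1)}$ such pairs. Each of them determines the reduced class of $\ell^2$ modulo $m$, and therefore allows at most $2^{\omega(m)+1}=m^{o(1)}$ values $\ell\le m$.
\end{proof}

\section{Moving a divisor from one coordinate to the other}

Fix $(\nu,h)\ne(0,0)$. The function $K(x,y)$ has absolute value $1$ and depends on $x$ only through its class modulo $y$.

\begin{lem}\label{L3.1}
Let $y=y_1y_2$ be odd, with $\gcd(y_1,y_2)=\gcd(x,y)=1$. Then
\[
K(x,y)=(-1)^{\nu(y_1-1)(y_2-1)/4}\,K(xy_2,y_1)\,K(xy_1,y_2).
\]
\end{lem}

\begin{proof}
Let $z_1$ be an inverse of $xy_2$ modulo $y_1$, and let $z_2$ be an inverse of $xy_1$ modulo $y_2$. Then $x^*\equiv z_1y_2+z_2y_1\pmod y$, so $e(hx^*/y)=e(hz_1/y_1)\,e(hz_2/y_2)$. For the symbols we have
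\[
\jac{xy_2}{y_1}\jac{xy_1}{y_2}=\jac xy\jac{y_2}{y_1}\jac{y_1}{y_2},
\]
and quadratic reciprocity evaluates the product of the last two factors.
\end{proof}

For an odd integer $d$, we write $d_2\parallel d$ if $d=d_1d_2$ with $\gcd(d_1,d_2)=1$. For each of the $2^{\omega(d)}$ divisors $d_2\parallel d$, define a function on the reduced classes modulo $d$ by
\[
\psi_{d_2}(t)=K(d_1t,d_2),\qquad d_1=d/d_2 .
\]
If $u,v$ are coprime to each other and to $d$, and $v$ is odd, then Lemma \ref{L3.1} gives
\begin{equation}\label{3.1}
K(d_1u,d_2v)=(-1)^{\nu(d_2-1)(v-1)/4}\,K(du,v)\,\psi_{d_2}(uv).
\end{equation}
The factor $K(du,v)$ does not depend on how $d$ is shared between the two coordinates. We now show that the functions $\psi_{d_2}$ are almost orthogonal. Let $\beta$ be the multiplicative function with
\[
\beta(p)=1+\frac{\sqrt p}{p-1},\qquad \beta(p^k)=2\quad(k\ge2).
\]

\begin{lem}\label{L3.2}
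Let $d$ be odd, and prime to $h$ if $h\ne0$. For every $d_2\parallel d$,
\[
\sum_{d_2'\parallel d}\big|\langle\psi_{d_2}\overline{\psi_{d_2'}}\rangle\big|\le\beta(d).
\]
\end{lem}

\begin{proof}
Let $q$ run over the prime powers with $q\parallel d$. Repeated use of Lemma \ref{L3.1} gives
\[
\psi_{d_2}(t)=\pm\prod_{q\mid d_2}K(td/q,q),
\]
with a sign that is independent of $t$. The factor indexed by $q$ depends only on $t$ modulo $q$. By the Chinese remainder theorem,
\[
\big|\langle\psi_{d_2}\overline{\psi_{d_2'}}\rangle\big|=\prod_{q\in\Delta}\big|\langle K(\cdot,q)\rangle\big|,
\]
where $\Delta$ is the set of those $q$ that divide exactly one of $d_2$ and $d_2'$.

Each factor is at most $1$. If $q=p$ is prime, then $(p-1)|\langle K(\cdot,p)\rangle|$ equals $0$ when $h=0$, equals $1$ when $\nu=0$, and otherwise equals $\sqrt p$, the absolute value of a Gauss sum. So in all cases $|\langle K(\cdot,q)\rangle|\le\beta(q)-1$. As $d_2'$ varies, $\Delta$ runs once over all sets of such prime powers, and the lemma follows.
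\end{proof}

\section{Estimating $T$}

We prove a local form of Theorem \ref{T1.2}. For $0<\xi\le1$ put
\[
I=\big((1-\xi)X,X\big],\qquad J=\big((1-\xi)Y,Y\big],\qquad N'=\rho|I||J|=\xi^2N .
\]
Let $T(\xi)$ be the sum in \eqref{1.2} with $(x,y)$ restricted to $I\times J$. Thus $T=T(1)$.

\begin{prop}\label{P4.1}
Under the hypotheses of Theorem \ref{T1.2}, and uniformly for $1/\log m\le\xi\le1$ and $0\le\theta\le\frac12$,
\[
T(\xi)\ll N'\,\xi^{-\theta}(\log m)^{\theta+2^{1-\theta}-2}\log\log m .
\]
\end{prop}

\begin{proof}
Take $s=10\log\log m$ and $P=D^{1/s}$. Let $\PP$ be the set of primes $p<P$ that do not divide $q_0=2m\max(|h|,1)$. Since $q_0/\varphi(q_0)\ll\log\log m$, Mertens' formula gives
\begin{equation}\label{4.1}
\frac1{\log m}\ll V\ll\frac{\log\log m}{\log P},\qquad \log P\asymp\frac{\log m}{\log\log m}.
\end{equation}
Put $\alpha=1/\log P$, so that $\sum_{p<P}(p^\alpha-1)/p\ll1$. Let $G\ge0$ be multiplicative, with $G(p^k)\le4$ and $G(p)=z+O(p^{-1/2})$ for some $1\le z\le2$. Expanding the Euler product, we get
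\begin{equation}\label{4.2}
\sum_{d\ \PP\text{-number}}\frac{G(d)}{d^{1-\alpha}}\ll V^{-z}.
\end{equation}

Every point of $\HH$ can be written in exactly one way as $(d_1u,d_2v)$, where $d_1,d_2$ are $\PP$-numbers and $u,v$ are $\PP$-free. Put $d=d_1d_2$.

\emph{Step 1: large $d$.} If $d>D^2$, then one of the coordinates is divisible by a $\PP$-number $\ell$ with $D<\ell\le DP$. By Lemma \ref{L2.1}, each $\ell$ accounts for at most $2N'/\ell+O(m^{1/2+o(1)})$ points of $\HH$ in $I\times J$. By \eqref{4.2} with $G=1$, the sum of $1/\ell$ is $O(D^{-\alpha}V^{-1})$, and $D^{-\alpha}=\mathrm e^{-s}=(\log m)^{-10}$. These points therefore contribute $O(N'(\log m)^{-9})$ to $T(\xi)$.

\emph{Step 2: grouping the other points.} Fix a $\PP$-number $d\le D^2$. Let $\mathcal A$ be the set of pairs $(u,v)$ of $\PP$-free integers with $duv\equiv a\pmod m$. For $d_2\parallel d$ and $d_1=d/d_2$, let $\RR_{d_2}$ be the rectangle $d_1^{-1}I\times d_2^{-1}J$. Its area is $|I||J|/d$. For $j\in\{1,3\}$ and $(u,v)\in\mathcal A$, put
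\[
\sigma_j(u,v)=\sum_{\substack{d_2\parallel d\\ (u,v)\in\RR_{d_2}}}(-1)^{\nu(d_2-1)(j-1)/4}f(d_1)g(d_2)\,\psi_{d_2}(uv).
\]
The point $(d_1u,d_2v)$ can lie in $\HH^*$ only if $d_2\parallel d$, $\gcd(u,v)=1$ and $v$ is odd. By \eqref{3.1}, the points of $\HH^*$ in $I\times J$ with given $d,u,v$ contribute
\[
f(u)g(v)K(du,v)\,\sigma_j(u,v),\qquad j\equiv v\!\!\pmod4,
\]
to the inner sum in \eqref{1.2} at $n=duv$. Hence
\begin{equation}\label{4.3}
T(\xi)\le\sum_{d}\big(T_{d,1}+T_{d,3}\big)+O\Big(\frac{N'}{(\log m)^{9}}\Big),\qquad
T_{d,j}=\sum_{(u,v)\in\mathcal A}|\sigma_j(u,v)|,
\end{equation}
where $d$ runs over the $\PP$-numbers up to $D^2$.

\emph{Step 3: three estimates for $\sigma_j$.} Put $N_d=N'V^2/d$. Then $N_d\ge m^{1/2+18\eta-o(1)}$, while $d^2D^3\le m^{7\eta}$. Let $\RR$ be a rectangle of area at most $4|I||J|/d$, and let $\Phi$ be a function on the reduced classes modulo $d$ with $|\Phi|\le1$. Lemma \ref{L2.2} gives
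\begin{equation}\label{4.4}
\sum_{(u,v)\in\mathcal A\cap\RR}\Phi(uv)\ll N_d\big(|\langle\Phi\rangle|+(\log m)^{-10}\big).
\end{equation}

First, apply \eqref{4.4} with $\Phi=1$ to each $\RR_{d_2}$. This gives
\begin{equation}\label{4.5}
T_{d,j}\ll 2^{\omega(d)}N_d .
\end{equation}

Second, if $Z\le d_1<(1+\xi)Z$, then $\RR_{d_2}$ is contained in
\[
\Big(\frac{(1-\xi)X}{(1+\xi)Z},\frac XZ\Big]\times\Big(\frac{(1-\xi)YZ}{d},\frac{(1+\xi)YZ}{d}\Big],
\]
a set of area at most $4|I||J|/d$. We intersect it with $(0,m]^2$ and let $Z$ run over the powers of $1+\xi$ in $[1,d]$. By \eqref{4.4},
\begin{equation}\label{4.6}
\#\{(u,v)\in\mathcal A:\sigma_j(u,v)\ne0\}\ll N_d\,\xi^{-1}\log 2d .
\end{equation}

Third, expand $|\sigma_j|^2$ and apply \eqref{4.4} with $\RR=\RR_{d_2}\cap\RR_{d_2'}$ and $\Phi=\psi_{d_2}\overline{\psi_{d_2'}}$. Lemma \ref{L3.2} then yields
\begin{equation}\label{4.7}
\sum_{(u,v)\in\mathcal A}|\sigma_j(u,v)|^2\ll N_d\big(2^{\omega(d)}\beta(d)+4^{\omega(d)}(\log m)^{-10}\big).
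\end{equation}

\emph{Step 4: summation over $d$.} Combine \eqref{4.6} and \eqref{4.7} by the Cauchy--Schwarz inequality, and note that $\xi^{-1}\log2d\ll(\log m)^2$. Together with \eqref{4.5} this gives
\[
T_{d,j}\ll N_d\min\Big\{2^{\omega(d)},\big(2^{\omega(d)}\beta(d)\,\xi^{-1}\log2d\big)^{1/2}\Big\}+\frac{2^{\omega(d)}N_d}{(\log m)^4}.
\]
By \eqref{4.2}, the last term sums over $d$ to $O(N'(\log m)^{-4})$.

To bound the minimum we use $\min\{A,(AC)^{1/2}\}\le A^{1-\theta}C^{\theta}$ and $\log 2d\le d^\alpha\log P$. With $z=2^{1-\theta}$, the minimum is at most
\[
\xi^{-\theta}(\log P)^\theta\,z^{\omega(d)}\beta(d)\,d^\alpha .
\]
So \eqref{4.3} and \eqref{4.2} give
\[
T(\xi)\ll N'\xi^{-\theta}(\log P)^\theta V^{2-z}+N'(\log m)^{-4}.
\]
For $0\le\theta\le\frac12$ we have $0\le 2-z<0.6$ and $-\delta\le\theta+z-2\le0$. The proposition now follows from \eqref{4.1}.
\end{proof}

The exponent $\theta+2^{1-\theta}-2$ is smallest when $2^{1-\theta}=1/\log2$, that is, at
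\[
\theta=1+\frac{\log\log2}{\log2}=0.4712\ldots,
\]
and there it equals $-\delta$. This choice, with $\xi=1$, proves Theorems \ref{T1.2} and \ref{T1.1}.

\begin{remark}\label{R4.2}
At $\theta=0$ the same exponent vanishes and has derivative $1-\log4$. Suppose that $\xi=(\log m)^{-c}$ with $0\le c<\log4-1=0.386\ldots$. Proposition \ref{P4.1} with a small $\theta$ then gives $T(\xi)\ll N'(\log m)^{-c'}$ for some $c'=c'(c)>0$. We have no result for smaller boxes.
\end{remark}

\section{Estimating $M$}

We begin with the second assertion of Proposition \ref{P1.3}. Take $g=1$, and let $f$ be completely multiplicative with the values $f(p)$ independent and uniformly distributed on the unit circle. Then $\mathbb E f(x)\overline{f(x')}=0$ for $x\ne x'$. If $n=x_0y_0$ with $(x_0,y_0)\in\HH^*$, it follows that
\[
\mathbb E\bigg|\sum_{\substack{(x,y)\in\HH^*\\ xy=n}}f(x)K(x,y)\bigg|
\ge\bigg|\mathbb E\,\overline{f(x_0)}\sum_{\substack{(x,y)\in\HH^*\\ xy=n}}f(x)K(x,y)\bigg|=1 .
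\]
Thus $\mathbb ET\ge M$, and some $f$ satisfies $T\ge M$. Theorem \ref{T1.2} now gives the upper bound for $M$.

For the lower bound we adapt the second moment argument used for the multiplication table \cite{Te,Fo}. Fix a large integer $k$ and put $B=2^k$. In the rest of this section, implied constants and terms $o(1)$ may depend on $k$.

Let $j_0$ be the least integer with $B^{j_0}\ge2\log\log m$, and let $j_1$ be the greatest integer with $B^{j_1}\le\log m/\log\log m$. Then
\[
R:=j_1-j_0\sim\frac{\log\log m}{k\log2}.
\]
For $j_0\le j<j_1$, let $\QQ_j$ be the set of primes $p\nmid m$ with $B^j<\log p\le B^{j+1}$. These primes exceed $(\log m)^2$, and $m$ has $O(\log m)$ prime factors. So Mertens' formula gives, uniformly in $j$,
\begin{equation}\label{5.1}
\sum_{p\in\QQ_j}\frac1p=k\log2+o(1).
\end{equation}

Let $\DD$ be the set of squarefree integers with exactly $k$ prime factors in each $\QQ_j$ and no others. Every $d\in\DD$ has $B^R$ divisors and satisfies $d\le\exp(2kB^{j_1})=m^{o(1)}$. Put $\Sigma=\sum_{d\in\DD}1/d$. By \eqref{5.1} and the inequality $k!\le \mathrm e\sqrt k\,(k/\mathrm e)^k$,
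\begin{equation}\label{5.2}
\begin{split}
B^R\Sigma&=\Big((1+o(1))\frac{(2k\log2)^k}{k!}\Big)^R
\ge\Big(\frac{(2\mathrm e\log2)^k}{3\sqrt k}\Big)^R\\
&=(\log m)^{2-\delta-\kappa_k+o(1)},\qquad\text{where }\kappa_k=\frac{\log(3\sqrt k)}{k\log2}.
\end{split}
\end{equation}

\begin{lem}\label{L5.1}
Let $W(d)$ be the number of pairs of divisors $d_1,d_1'$ of $d$ with $\frac12<d_1/d_1'<2$. Then
\[
\sum_{d\in\DD}\frac{W(d)}{d}\ll R\,B^R\,\Sigma .
\]
\end{lem}

\begin{proof}
Write $d$ as a product of distinct primes $p_{j,i}\in\QQ_j$, with $j_0\le j<j_1$ and $1\le i\le k$. Each $d$ arises in $(k!)^R$ ways. A pair $(d_1,d_1')$ corresponds to a pair $(A,A')$ of sets of indices $(j,i)$. The pairs with $A=A'$ contribute $B^R\Sigma$.

Suppose that $A\ne A'$, and choose an index $(j,i)$ in their symmetric difference with $j$ maximal. For given $j$ there are at most $B^R\cdot B^{j+1}$ such pairs $(A,A')$. Once the other primes are fixed, the condition $\frac12<d_1/d_1'<2$ confines $p_{j,i}$ to an interval $(t,4t)$. By Chebyshev's estimate, the sum of $1/p$ over the primes of $\QQ_j$ in this interval is $O(B^{-j})$. Without the condition, the sum over the admissible values of $p_{j,i}$ is at least $1$, by \eqref{5.1}. Hence each pair $(A,A')$ contributes $O(B^{-j}\Sigma)$. Summing over the pairs and over the $R$ values of $j$ finishes the proof.
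\end{proof}

Now take $P=m^{1/\sqrt{\log\log m}}$, and let $\PP$ be the set of all primes $p<P$ with $p\nmid m$. Then $s\to\infty$ and $V\gg1/\log m$, and every $d\in\DD$ is a $\PP$-number. Let $\FF$ be the set of points
\[
(d_1u,d_2v)\in\HH\cap\big((X/2,X]\times(Y/2,Y]\big)
\]
with $d=d_1d_2\in\DD$ and $u,v$ both $\PP$-free. By Lemma \ref{L2.2} with $r=1$, each choice of $d_1,d_2$ gives $(1+o(1))NV^2/(4d)$ points. With \eqref{5.2} we obtain
\begin{equation}\label{5.3}
\#\FF\asymp F:=NV^2B^R\Sigma\ge N(\log m)^{-\delta-\kappa_k+o(1)} .
\end{equation}
The points of $\FF$ have odd coordinates, and any common prime factor of the two coordinates is at least $P$. By Lemma \ref{L2.3}, the set $\FF^*=\FF\cap\HH^*$ still has $\gg F$ elements.

Let $r(d,u,v)$ be the number of points of $\FF^*$ that give the triple $(d,u,v)$. Two points with the same triple satisfy $\frac12<d_1/d_1'<2$. Therefore Lemmas \ref{L2.2} and \ref{L5.1} give
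\[
\sum_{d,u,v}r(d,u,v)^2\ll NV^2\sum_{d\in\DD}\frac{W(d)}d\ll RF .
\]
By the Cauchy--Schwarz inequality, at least a constant times $F/R$ triples have $r(d,u,v)>0$.

The product $n=duv$ determines $d$ and $uv$. Since $uv\le m^2$ has no prime factor below $P$, it has at most $4^{\sqrt{\log\log m}}=(\log m)^{o(1)}$ divisors. So each $n$ comes from at most $(\log m)^{o(1)}$ triples, and \eqref{5.3} gives
\[
M\ge N(\log m)^{-\delta-\kappa_k+o(1)} .
\]
As $\kappa_k\to0$ when $k\to\infty$, Proposition \ref{P1.3} follows.

\section{An application to the distribution of B\'ezout coefficients}

We now prove Proposition \ref{P1.4}. At least $(\frac12+o(1))N$ points of $\HH$ have $y$ odd. This is clear for even $m$, and for odd $m$ it follows from Lemma \ref{L2.1}. By the same lemma, the points whose coordinates share an odd prime factor below $\log m$ number at most
\[
N\sum_{p\ge3}\frac1{p^2}+o(N)\le\frac N4 .
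\]
Larger common factors account for $o(N)$ points, by Lemma \ref{L2.3}. Hence $\#\HH^*\ge N/5$ for large $m$.

Let $\HH^\pm$ be the subset of $\HH^*$ on which $(\frac xy)=\pm1$, and put $E=N(\log m)^{-\delta}\log\log m$. On $\HH^*$, the indicator function of $\HH^\pm$ is $\frac12\big(1\pm(\frac xy)\big)$. Theorem \ref{T1.2} with $f=g=1$ therefore gives
\[
\#\HH^\pm=\tfrac12\#\HH^*+O(E),\qquad
\sum_{(x,y)\in\HH^\pm}e\Big(\frac{hx^*}y\Big)\ll E\quad(1\le h\le m).
\]
By the Erd\H{o}s--Tur\'an inequality, the number of $(x,y)\in\HH^\pm$ with $x^*/y\in\mathcal I$ differs from $|\mathcal I|\,\#\HH^\pm$ by
\[
O\bigg(\frac{N}{\log m}+\sum_{1\le h\le\log m}\frac Eh\bigg)=O(E\log\log m).
\]
This proves Proposition \ref{P1.4}.

The result can be read in terms of continued fractions. For $y>1$, write $x/y=[a_0;a_1,\dots,a_l]$ with $l$ odd. Then $x^*$ is the denominator of the penultimate convergent, and $x^*/y=[0;a_l,\dots,a_1]$. So, for each fixed $j\ge1$ and either sign, the proportion of points of $\HH^*$ with $a_l=j$ and $(\frac xy)=\pm1$ tends to $1/(2j(j+1))$.

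\end{document}
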